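# Heterogeneous Fixpoints: Decidability and Completeness Modulo Program Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theory combination answers questions about mixed formulas by querying solvers for the components. For program logics, the general transfer theorems stop short of loops that alternate between languages. We prove a combination theorem that includes such loops. A *program theory* is any class of structures with monotone predicate transformers that is closed under disjoint sums. For the union of two program theories over disjoint signatures, we show that consequence in dynamic logic is Turing reducible to consequence in the two components. The same holds for the full μ-calculus, with an exponential-time reduction. In particular, decidability transfers. We also give a finitary calculus that is complete relative to the components alone, without expressivity assumptions. The components need to exchange only truth values and order comparisons between ghost variants. Finally, we show that the usual loop axioms are incomplete without the ghosts, and that closure under sums cannot be dropped.

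## 1 Introduction

Program logics are usually designed for one language, while systems are often written in several. Teuber, Ulbrich, Platzer and Beckert [17] ask whether program logics can be combined as modularly as first-order theories are combined in SMT. The main difficulty is a loop whose body uses both languages, because neither component logic can express that loop.

**Dynamic Logic.** Their Heterogeneous Dynamic Logic (HDL) gives such loops a semantics and sound proof rules. Its completeness theorem assumes first-order expressivity, Gödel expressivity, finite support and integer communication. It also uses an oracle for the *combined* first-order theory. It therefore does not assemble a procedure for the combination from procedures for the components.

**Satisfiability Modulo Theories.** The Nelson–Oppen method [12] does assemble such a procedure. There, a model of the combination is any structure whose two reducts are models of the components. The solvers cooperate by agreeing on an *arrangement*, which says which shared variables are equal. We adopt this notion of combination and show that, for loops, the solvers should agree on the *order of variants*.

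**Contribution.** Let $T_0,T_1$ be program theories over disjoint signatures. For both dynamic logic and the μ-calculus we prove:

- *Relative completeness* (Theorem 7.3). Every consequence of $T_0\oplus T_1$ is derivable in one fixed calculus from instances of consequences of $T_0$ and of $T_1$.
- *Decidability* (Theorem 7.4). Consequence in $T_0\oplus T_1$ is decidable with black-box access to consequence in $T_0$ and $T_1$.

For dynamic logic, all component queries stay within dynamic logic. The components may have modalities, quantifiers, games or probabilistic operators, and may impose arbitrary laws on them. They need neither finite models nor tree models.

**Overview.** Sections 2 and 3 give motivation and context. Section 4 defines program theories and Section 5 their calculus. Section 6 introduces a game and turns a win of one player into a countermodel. Section 7 turns a win of the other into a proof. Section 8 discusses examples and limits.

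## 2 Motivation: Case Study

Let $T_a$ say that program $a$ is an equivalence relation whose classes have at most two states. Let $T_b$ say the same of $b$, except that $b$ may be a partial equivalence relation. Call a state an *end* if it satisfies $[b]\bot$. The formula

$$\mathit{TwoEnds}\;\equiv\;\neg\bigwedge_{j=1}^3\langle(a\cup b)^*\rangle\Big([b]\bot\wedge p_j\wedge\bigwedge_{k\ne j}\neg p_k\Big)$$

is valid in the combination. Indeed, ignoring self-loops, the transition graph has degree at most two and ends have degree at most one. Both components are very simple, yet the standard loop axioms cannot derive *TwoEnds* from their theorems (Proposition 8.1).

**Challenge.** Agreement on truth values is not enough. The formula $\langle(a;b)^*\rangle p$ is the least solution for $X$ of $X=p\vee\langle a\rangle Y$ and $Y=\langle b\rangle X$. Each solver can satisfy its own equation with $X,Y$ true everywhere and $p$ true nowhere. Each then leaves progress to the other.

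**Choice of semantics.** HDL fixes one particular combined structure, the product of the state spaces. No general theorem of our kind holds for that structure. A single counter has a decidable dynamic logic, but the product of two counters expresses non-halting of two-counter machines. We therefore quantify over all structures with the given reducts, as SMT does. The product is one of them, so our calculus is sound for it. Any finite set of facts about the interaction can be added as assumptions.

## 3 Related Work

**Fusions.** Decidability transfers to fusions of modal logics [11, 6] and of abstract description systems [2]. One-variable first-order fusions are treated in [10]. These theorems do not cover a fixpoint that ranges over both signatures. Our models are trees of component models, as in this literature.

**Filtration.** Kikot, Shapirovsky and Zolin [9] treat dynamic extensions of logics that admit definable filtration. Rogozin and Shapirovsky [14] apply this approach to fusions. Proposition 8.1 conflicts with one case listed in [14], that of arbitrary locally tabular components. The filtration built there satisfies the pure theorems of both components, but need not satisfy their mixed substitution instances.

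**Fixpoint Logics.** Aceto et al. [1] decide the μ-calculus over fusions of logics given by the axioms D, T, B, 4 and 5. Hausmann and Schröder [7] obtain modular procedures for coalgebraic logics, whose semantics is specified one step at a time. Tree iteration preserves decidability of monadic second-order theories [19], which is a much stronger hypothesis than ours. To our knowledge, no transfer theorem was known that assumes only decidability of the components' own dynamic logics or μ-calculi.

**Techniques.** We summarize paths as in Vardi's work on two-way automata [18], and solve an implicitly given game as in [7]. Our variants are progress measures [8]. Our records use the age ordering familiar from Safra's construction [15]. Extracting an induction from infinite descent follows the ideas of Sprenger and Dam [16] and Ben-Amram [4]. The main new ingredient is the *cell query* (Definition 6.3). It lets a component, in its own logic, account for executions that leave it and later return.

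## 4 Program Theories

### 4.1 Syntax

A *signature* is a set of operator symbols with arities. Some unary symbols are designated as *program symbols* $\langle a\rangle$. *Basic formulas* are built from propositional variables by Boolean connectives and operators.

**Definition 4.1 (Formulas).** A *system* $\mathcal E$ consists of a finite set $Q$ of variables and an equation $q=_{\Omega(q)}\delta_q$ for each $q\in Q$. Here $\Omega(q)\in\mathbb N$ is a *priority*, and $\delta_q$ is a basic formula that is positive in $Q$. The other variables are *parameters*. Formulas are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid f(\bar\varphi)\mid\mathcal E.q(\bar\varphi),$$

where $\bar\varphi$ instantiates the parameters in the last case. This language is called $\mu$.

A system is *linear* if all its priorities are 1 and its right-hand sides have the form

$$\delta::=\chi\mid r\mid\delta\vee\delta\mid\chi\wedge\delta\mid\langle a\rangle\delta\qquad(r\in Q,\ \chi\text{ free of }Q).$$

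The language DL consists of the formulas whose systems are all linear.

Thus $\mu$ is the μ-calculus in equational form. By Kleene's theorem, DL is dynamic logic with regular programs and arbitrary tests. Throughout, $\mathcal L$ is either DL or $\mu$.

Over a disjoint union $\Sigma_0\uplus\Sigma_1$, a formula is *pure* if it uses only one signature. We require each $\delta_q$ to be pure, although different equations may use different signatures. Auxiliary equations bring any system into this form.

### 4.2 Semantics

A *structure* has a nonempty set $S$ of states. It interprets each $k$-ary operator as a monotone map $(2^S)^k\to2^S$, and each program symbol as the diamond of a relation. A *model* adds a valuation. Systems are solved by nested fixpoints, with higher priorities outermost, greatest for even priorities and least for odd ones.

The *sum* of a nonempty family of structures is their disjoint union, with operators acting on each summand separately. All formulas are then evaluated summand by summand.

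**Definition 4.2 (Program Theory).** A *program theory* $T$ is a nonempty class of structures closed under isomorphism and sums. We write $\gamma\models_T\varphi$ if $\varphi$ holds everywhere in each $T$-model in which $\gamma$ holds everywhere. For theories over disjoint signatures, $T_0\oplus T_1$ is the class of structures whose $\Sigma_i$-reduct lies in $T_i$ for $i=0,1$.

For $U\subseteq S\times Q$, let $\delta_q(U)$ be the value of $\delta_q$ when each $r\in Q$ denotes $\{y:(y,r)\in U\}$. A *witness* is a directed graph on a subset of $S\times Q$ such that:

- **(W1)** $x\in\delta_q(U)$ for every vertex $(x,q)$, where $U$ is its set of successors;
- **(W2)** on every infinite path, the largest priority occurring infinitely often is even.

We use the following consequence of the fixpoint game [3] and positional determinacy of parity games [5, 20].

**Fact 4.3 (Witnesses).** Every vertex $(x,q)$ of a witness satisfies $x\models\mathcal E.q$. Some witness has all such pairs as vertices; we call it *full*.

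### 4.3 Instantiations

Closing a class under sums does not change its consequence relation. So every nonempty class of structures has the logic of some program theory.

A dynamic theory $\Delta$ of [17] is a structure: atoms are nullary operators, quantifiers are unary operators, and programs are program symbols. Let $T(\Delta)$ consist of the sums of its copies. The HDL product of $\Delta_0$ and $\Delta_1$ belongs to $T(\Delta_0)\oplus T(\Delta_1)$. Heterogeneous atoms become propositional variables. Coupling facts and instances of frame axioms can be placed in $\gamma$.

## 5 Proof Rules for Program Theories

Proofs use rigid ordinal variables $\alpha,\beta$ and *ghost variables* $v$, whose ordinal value depends on the state. Both range over the ordinals below the least infinite cardinal exceeding $|S|$. We add the atoms $<$ and $=$, quantifiers over rigid variables, and modalities $\Box$ ("everywhere") and $\Diamond$ ("somewhere").

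Let $d$ be any odd bound on the priorities. For tuples $a=(a_1,a_3,\dots,a_d)$ and $b=(b_1,b_3,\dots,b_d)$ and $0\le e\le d$, write $a\unrhd_e b$ if $a_c\ge b_c$ for all odd $c>e$ and, when $e$ is odd, $a_e>b_e$. Then

$$a\unrhd_0a,\qquad a\unrhd_e b\unrhd_{e'}b'\ \Longrightarrow\ a\unrhd_{\max(e,e')}b'.\tag{1}$$

Given a formula $\chi_q$ and a tuple $v_q$ of ghost variables for each $q\in Q$, the *variant condition* is

$$\mathrm{Var}_{\mathcal E}(\bar\chi,\bar v)\equiv\Box\bigwedge_{q}\forall\bar\beta\,\Big(\chi_q\wedge v_q=\bar\beta\to\delta_q\big[(\chi_r\wedge\bar\beta\unrhd_{\Omega(r)}v_r)/r\big]_{r\in Q}\Big).$$

We suppress the formulas that instantiate the parameters.

**Definition 5.1 (Calculus).** The base calculus is quantified S5 for $\Box$, with quantifiers instantiated only by rigid variables. It includes the laws of linear order for all terms and the axioms $\exists\alpha\,(\alpha=v)$ and $\alpha<\beta\to\Box(\alpha<\beta)$. For the systems of $\mathcal L$ we add:

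| Name | Axiom or rule |
|---|---|
| (M) | $\Box(\varphi\to\psi)\to(f(\dots\varphi\dots)\to f(\dots\psi\dots))$ |
| (WF) | $\forall\alpha\,(\forall\beta{<}\alpha\,\varphi(\beta)\to\varphi(\alpha))\to\forall\alpha\,\varphi(\alpha)$ |
| (F) | $\delta_q[\mathcal E.r/r]_{r\in Q}\to\mathcal E.q$ |
| (D) | $\mathcal E.q\vee\overline{\mathcal E}.q$, only for $\mathcal L=\mu$ |
| (C) | $\mathrm{Var}_{\mathcal E}(\bar\chi,\bar v)\to(\chi_q\to\mathcal E.q)$ |
| (GV) | from $\mathrm{Var}_{\mathcal E}((\mathcal E.q)_q,\bar v)\to\varphi$ infer $\varphi$, if $\bar v$ are distinct and fresh |
| (T$_i$) | $\Box\gamma\sigma\to\Box\varphi\sigma$, for $\Sigma_i$-formulas $\gamma,\varphi\in\mathcal L$ with $\gamma\models_{T_i}\varphi$ |

Here $\sigma$ substitutes arbitrary formulas, possibly with ghosts, for propositional variables. The *dual* $\overline{\mathcal E}$ has the equations $q=_{\Omega(q)+1}\neg\delta_q[\neg r/r]_{r\in Q}$.

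Axiom (C) generalizes the convergence axiom of dynamic logic. Only (T$_i$) depends on the theories.

**Theorem 5.2 (Soundness).** Derivable formulas are valid in $T_0\oplus T_1$.

*Proof.* Only (C) and (GV) need an argument. For (C), take the pairs $(x,q)$ with $x\models\chi_q$. Draw an edge from $(x,q)$ to $(y,r)$ whenever $v_q(x)\unrhd_{\Omega(r)}v_r(y)$. The variant condition gives (W1). If the largest recurring priority on a path were an odd $c$, coordinate $c$ would descend infinitely. So this graph is a witness.

For (GV), take a full witness. For odd $c$, put $(x,q)\succ_c(y,r)$ if $\Omega(r)=c$ and some nonempty path from $(x,q)$ to $(y,r)$ enters only priorities at most $c$. By (W2), this relation is well-founded. Let $v_{q,c}(x)$ be the rank of $(x,q)$, or 0 outside the witness. Each edge satisfies $v_q(x)\unrhd_{\Omega(r)}v_r(y)$, so the variant condition holds. ∎

## 6 Combining Program Theories

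Fix $T_0,T_1$ and $\gamma,\varphi\in\mathcal L$. We construct a game for the question whether $\gamma\models_{T_0\oplus T_1}\varphi$.

### 6.1 Purification

Let $P$ contain a variable $p_\psi$ for each subformula $\psi$ of $\gamma$ or $\varphi$. Impose the constraint $p_\gamma$. For Boolean and operator subformulas, impose the defining equivalences, such as $p_{f(\bar\psi)}\leftrightarrow f(p_{\bar\psi})$.

For each subformula $\psi=\mathcal F.q(\bar\psi)$, take a fresh copy of $\mathcal F$ with parameters $p_{\bar\psi}$ and impose $p_\psi\to q$. The converse is handled as follows.

- For $\mu$, take a fresh copy of $\overline{\mathcal F}$, with $q$ renamed $\bar q$, and impose $\neg p_\psi\to\bar q$.
- For DL, add a variable $\hat r$ to $P$ for each variable $r$ of the copy. Impose $\delta_r[\hat s/s]_s\to\hat r$ for all $r$, and $\hat q\to p_\psi$.

All constraints are pure and basic. Collect them into a $\Sigma_0$-formula $\gamma_0$ and a $\Sigma_1$-formula $\gamma_1$. Let $\mathcal E$ be the union of the copied systems, with a dummy equation if it is empty. Partition its variables as $Q=Q_0\uplus Q_1$, so that $\delta_q$ is a $\Sigma_i$-formula for $q\in Q_i$.

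In a model that interprets $P\cup Q$, call $(x,q)$ *marked* if $x\models q$.

**Lemma 6.1 (Purification).** Suppose that a $T_0\oplus T_1$-model satisfies $\gamma_0\wedge\gamma_1$ everywhere and $\neg p_\varphi$ somewhere. If every marked pair lies in the solution of $\mathcal E$, then $\gamma\not\models_{T_0\oplus T_1}\varphi$.

*Proof.* Interpret each original variable $p$ as $p_p$. By induction, $p_\psi$ and $\psi$ agree. At a fixpoint, the marking gives $p_\psi\to\psi$. The converse holds for $\mu$ because dual systems have complementary solutions. It holds for DL because the $\hat r$ form a prefixed point. ∎

### 6.2 Arrangements and Cells

Let $\bar v=(v_q)_{q\in Q}$ consist of $n$ distinct ghost variables, and let $\bar\alpha=(\alpha_q)_{q\in Q}$ be matching rigid variables. Think of $\bar\alpha$ as the ghost values at the state where a component was entered. An *arrangement* of a set of variables is a total preorder on it, read as a conjunction of comparisons.

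**Definition 6.2 (Types and Letters).** A *type* $t$ consists of a truth assignment to $P\cup Q$ and an arrangement of $\bar v$. A *letter* $\ell$ over $t$ consists of a type $t_\ell$ and an arrangement of $\bar\alpha,\bar v$. This arrangement agrees with $t_\ell$ on $\bar v$, and orders $\bar\alpha$ as $t$ orders $\bar v$. The *root letter* $t^=$ has type $t$ and says $\bar\alpha=\bar v$.

Define the sets of triples

$$D_\ell=\{(q,e,r):\ell\text{ implies }\alpha_q\unrhd_ev_r\},\qquad\Lambda_t=\{(q,e,r):t\text{ implies }r\text{ and }v_q\unrhd_ev_r\}.$$

Triples compose by $(q,e,r);(r,e',s)=(q,\max(e,e'),s)$. By (1),

$$(q,0,q)\in D_{t^=},\qquad D_\ell;\Lambda_{t_\ell}\subseteq D_\ell.\tag{2}$$

We use the letters over $t$ as fresh propositional variables. Let $\mathrm{ok}(\ell,q,r)$ be the disjunction of the letters $m$ such that $t_m$ makes $r$ true and $D_\ell;\{(q,\Omega(r),r)\}\subseteq D_m$.

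A *jump table* $J$ assigns a set $J_\ell\subseteq\Lambda_{t_\ell}$ to each letter. For $\mu$, we allow only the table $J_\ell=\Lambda_{t_\ell}$. For DL, we allow all tables in which every triple has priority 1 and each $J_\ell$ has at most one triple starting with any given $q$.

For a side $i\in\{0,1\}$ and a table $J$, the *cell system* is

$$\begin{aligned}
X_q&=_0\bigvee_\ell\Big(\ell\wedge\delta_q\big[(\mathrm{ok}(\ell,q,r)\wedge Y_{r,\Omega(r)})/r\big]_{r\in Q}\Big)&&(q\in Q_i),\\
X_q&=_0\bigvee_\ell\Big(\ell\wedge\bigwedge_{(q,e,r)\in J_\ell}Y_{r,e}\Big)&&(q\notin Q_i),\\
Y_{q,e}&=_eX_q&&(q\in Q,\ 0\le e\le d).
\end{aligned}$$

It uses only $\Sigma_i$. A jump stands for a computation that enters the other theory and returns to the same state. For DL, we drop the last line, replace $Y_{q,1}$ by $X_q$, and give $X_q$ priority 1. The system is then linear.

**Definition 6.3 (Cell).** Let $Z$ be a set of letters over $t$. An *$(i,t,Z)$-cell* is a $T_i$-model with a distinguished *root* satisfying $t^=$, such that at every state:

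1. exactly one letter holds, and this letter lies in $Z$ and agrees with the state on $P\cup Q$;
2. $\gamma_i$ holds;
3. each $q\in Q$ implies the solution for $X_q$, for every allowed table $J$.

If $\theta$ is the conjunction of these conditions, a cell exists exactly when $\theta\not\models_{T_i}\neg t^=$. This is one query in $\mathcal L$ to one component.

### 6.3 The Combination Game

A *record* for $t$ is a list with exactly one variable from each equivalence class of its arrangement. A letter over $t$ updates the record, reading $\bar\alpha$ as the old values and $\bar v$ as the new ones:

1. Send each entry to the greatest new class that does not exceed its old value.
2. Delete the entry if there is no such class, or if an earlier entry was sent to the same class.
3. Append the unused new classes in a fixed order.

Let $k$ be the first position at which the old record has no entry, or its entry is deleted or strictly lowered. The *event* of the update is $\mathrm{reset}_k$ if that entry is missing or deleted, and $\mathrm{drop}_k$ otherwise. Events are ordered by

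$$\mathrm{reset}_1<\mathrm{drop}_1<\mathrm{reset}_2<\dots<\mathrm{drop}_n<\mathrm{reset}_{n+1}.$$

**Definition 6.4 (Combination Game).** Positions are triples $(i,t,\rho)$ of a side, a type and a record for that type. *Builder* chooses an initial position with $i=0$ and $p_\varphi$ false.

At $(i,t,\rho)$, she chooses a set $Z$ for which an $(i,t,Z)$-cell exists, and loses if there is none. *Refuter* chooses $\ell\in Z$. Play continues at $(1-i,t_\ell,\rho')$, where $\rho'$ is the updated record. Builder wins an infinite play if the least event occurring infinitely often is a reset.

This is a finite parity game. A *trace* of a play with letters $\ell_0,\ell_1,\dots$ is a sequence $(q_j,e_j,q_{j+1})\in D_{\ell_j}$, defined for all sufficiently large $j$.

**Lemma 6.5 (Traces).** If Builder wins a play, then $\limsup e_j$ is even for each of its traces.

*Proof.* Suppose the limit superior is an odd $c$. Eventually the variables $v_{q_j,c}$ form a thread whose value never increases and decreases infinitely often.

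Let $\mathrm{reset}_k$ be the least recurring event. Eventually the first $k-1$ entries keep their values. From some later step on, the thread stays strictly on one fixed side of each of these values.

Follow the entry that represents the class of the thread at this step. Its value never increases, and by rule 1 it stays at least as large as the thread. So it always has a class to move to. If it is deleted, follow the earlier entry that took this class.

The followed value never equals one of the first $k-1$ values, so its position is at least $k$. Hence each later $\mathrm{reset}_k$ is a deletion at position $k$, which strictly lowers the followed position. That position never increases, a contradiction. ∎

### 6.4 From Strategies to Models

**Lemma 6.6 (Countermodels).** If Builder wins, then $\gamma\not\models_{T_0\oplus T_1}\varphi$.

*Proof.* Fix a winning strategy. For each finite play following it, fix a cell for Builder's next move.

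Start with the cell of the initial position and call all its states *nodes* of depth 0. For each node $w$ of a cell, extend the play of that cell by the letter of $w$. Take a fresh copy of the next cell and identify its root with $w$. Its other states are its nodes. They are the *children* of $w$ and have depth one greater.

Repeat this indefinitely. Identified states agree on $P\cup Q$, and every state lies in exactly one cell of each side. Thus each reduct is a sum of cells. We obtain a $T_0\oplus T_1$-model satisfying $\gamma_0\wedge\gamma_1$ everywhere and $\neg p_\varphi$ somewhere. By Lemma 6.1, it remains to show that all marked pairs lie in the solution of $\mathcal E$.

An edge $(y,q)\to(z,r)$ in a cell of side $i$ is *admissible* if $q\in Q_i$, the pair $(y,q)$ is marked, and $z\models\mathrm{ok}(\ell,q,r)$, where $\ell$ is the letter of $y$ in that cell. Its target is then marked. The *summary* of a nonempty path from $(y,q)$ to $(z,r)$ is $(q,e,r)$, where $e$ is the largest priority entered.

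Consider nonempty admissible paths that start at a node $w$, use only the cell rooted at $w$ and the cells below it, and do not meet $w$ in between. Such a path is an *excursion* if it ends at $w$, and a *descent* if it ends at a child of $w$.

*Claim.* An excursion at a node of type $t$ has its summary in $\Lambda_t$. A descent to a child with letter $\ell$ has its summary in $D_\ell$.

Let $K$ be the cell rooted at $w$. We show by induction on length that the summary lies in $D_m$, where $m$ is the letter in $K$ of the last state. The path splits into edges of $K$ and shorter excursions at children of $w$. Start from $(q,0,q)\in D_{t^=}$. Edges preserve the assertion by the definition of ok, and excursions preserve it by induction and (2). Finally, a triple of $D_{t^=}$ whose target is marked lies in $\Lambda_t$. This proves the claim.

*The case $\mathcal L=\mu$.* In each cell, choose a full witness for its cell system. Keep an admissible edge $(y,q)\to(z,r)$ if this witness has the edge $(y,X_q)\to(z,Y_{r,\Omega(r)})$. By condition 3 and the equation for $X_q$, the kept edges satisfy (W1) for $\mathcal E$ at all marked pairs. For (W2), consider an infinite path. Each edge changes depth by at most one.

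Suppose some depth recurs infinitely often, and take the least one. A suffix of the path then splits into edges between nodes of a single cell $K$ and excursions at these nodes. Each piece, leading from $(y,q)$ to $(z,r)$ with largest priority $e$, yields a path

$$(y,X_q)\to(z,Y_{r,e})\to(z,X_r)$$

in the witness of $K$. For an edge, the first step holds by our choice. For an excursion, it is forced by the claim and the jump equation. The second step is forced by the equation for $Y_{r,e}$. So (W2) for $K$ gives (W2) for our path.

Otherwise every depth occurs finitely often. Cut the path at its last visit to each sufficiently large depth. The pieces are descents along one branch. By the claim, their summaries form a trace of a play won by Builder, and Lemma 6.5 gives (W2).

The kept edges therefore form a witness, and Fact 4.3 finishes this case.

*The case $\mathcal L=\mathrm{DL}$.* For linear $\delta$, we have $y\in\delta(U)$ exactly when $y\in\delta(\emptyset)$ or $y\in\delta(\{u\})$ for some $u\in U$. Call $(y,q)$ *final* if $y\in\delta_q(\emptyset)$. Keep an admissible edge $(y,q)\to(z,r)$ if $y\in\delta_q(\{(z,r)\})$, and consider only paths of kept edges. It suffices to show that every marked pair reaches a final one.

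Let $K$ be a cell of side $i$. Nodes of $K$ with the same letter have isomorphic trees below them. For each letter $\ell$ of a node and each $q\notin Q_i$, put into $J_\ell$ the summary of one excursion that starts with $q$ at these nodes, if there is one. Put nothing else into $J$. By the claim, this table is allowed. Call a marked pair $(z,q)$ *lost* if $z$ is a node of $K$, $q\notin Q_i$, and no excursion starts at $(z,q)$.

By condition 3 for $J$, each marked pair of $K$ starts a finite sequence of kept edges and jumps. The sequence ends at a final pair, or at a pair with $q\notin Q_i$ and no jump. Cut it when an edge first enters the root, unless $K$ is the top cell. Then replace the jumps by excursions. This shows:

$(*)$ From a marked pair at a node of $K$, or at its root with $q\in Q_i$, some path reaches a final pair, reaches a lost pair at a node of $K$, or enters the root. The last case does not arise in the top cell. In the other cells, the path does not enter the root earlier.

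Call a marked pair *stuck* if it reaches no final pair. Everything reachable from a stuck pair is stuck.

Suppose a lost pair $(w,q)$ is stuck. Apply $(*)$ in the cell rooted at $w$. Entering the root would give an excursion, so we get a descent to another stuck lost pair. Repeating this gives a trace with all priorities 1, contradicting Lemma 6.5. Hence no lost pair is stuck.

Now take a stuck pair of least depth, and apply $(*)$ in the cell of which its state is a node. Only the last case remains, and it gives a stuck pair of smaller depth. So no pair is stuck. ∎

## 7 Relative Completeness

### 7.1 From Strategies to Proofs

Let $\sigma$ undo the purification. It sends $p_\psi$ to $\psi$, and each $r$ and $\hat r$ to the corresponding fixpoint formula. By (D) or (F), we can derive $\Box\gamma\to\Box\gamma_i\sigma$. We reason under the hypothesis

$$H\equiv\Box\gamma\wedge\mathrm{Var}_{\mathcal E}((q\sigma)_q,\bar v),$$

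with parameters instantiated by $\sigma$. Its second conjunct is the conjunction of the variant conditions of the copied systems. So (GV) can discharge it at the end.

Let $\ell(\bar\alpha)$ be the conjunction of the arrangement of $\ell$ and its truth assignment under $\sigma$. Put $\Phi_t(\bar\alpha)\equiv\Diamond\,t^=(\bar\alpha)$. This says that some state has type $t$ and ghost values $\bar\alpha$.

**Lemma 7.1 (Theory Lemmas).** If there is no $(i,t,Z)$-cell, then under $H$ we can derive

$$\Phi_t(\bar\alpha)\to\bigvee_{\ell\notin Z}\exists\bar\beta\,\big(\mathrm{arr}_\ell(\bar\alpha,\bar\beta)\wedge\Phi_{t_\ell}(\bar\beta)\big),\tag{3}$$

where $\mathrm{arr}_\ell$ is the arrangement of $\ell$ with $\bar\beta$ in place of $\bar v$.

*Proof.* Assume $\Phi_t(\bar\alpha)$, and extend $\sigma$ by $\ell\mapsto\ell(\bar\alpha)$. The variables $\bar\alpha$ are ordered as in $t$. So the order axioms show that exactly one letter over $t$ holds at each state. Condition 2 of Definition 6.3 follows from $\Box\gamma$.

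For condition 3, apply (C) to the cell system of any allowed table. Use the formula $q\sigma$ and the ghost tuple $v_q$ for $X_q$ and for each $Y_{q,e}$. We check the variant condition equation by equation.

- For $Y_{q,e}$, it reduces to $v_q\unrhd_0v_q$.
- For $X_q$ with $q\notin Q_i$, each jump $(q,e,r)$ requires $r\sigma$ and $v_q\unrhd_ev_r$ at the current state. Both hold because $J_\ell\subseteq\Lambda_{t_\ell}$.
- For $X_q$ with $q\in Q_i$, let the current state have letter $\ell$ and ghost values $\bar\beta$. Then $H$ gives $\delta_q[(r\sigma\wedge\beta_q\unrhd_{\Omega(r)}v_r)/r]_r$. The comparisons between $\bar\alpha$ and $\bar\beta$ are rigid. So, by (1), every state satisfying $r\sigma\wedge\beta_q\unrhd_{\Omega(r)}v_r$ satisfies $\mathrm{ok}(\ell,q,r)\sigma$. Axiom (M) inserts this conjunct.

All the conditions on states now hold under $\sigma$, except possibly that letters lie in $Z$. The root letter holds somewhere. Since no cell exists, (T$_i$) yields $\bigvee_{\ell\notin Z}\Diamond\ell(\bar\alpha)$. Naming the ghost values at such a state $\bar\beta$ gives (3). ∎

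**Lemma 7.2 (Derivations).** If Refuter wins, then $\Box\gamma\to\Box\varphi$ is derivable.

*Proof.* Fix a positional strategy that wins on Refuter's whole winning region. For a position $u=(i,t,\rho)$ in this region, let $B_u$ be the set of all his answers at $u$. Let $Z$ be its complement among the letters over $t$. There is no $(i,t,Z)$-cell, since otherwise Builder could play $Z$ and his answer would lie in $Z\cap B_u$. So (3) is derivable with the disjunction ranging over $B_u$.

The letters in the sets $B_u$ define a finite graph on the winning region. Its paths follow Refuter's strategy. Hence the least event on each cycle is a drop.

Let $m_k(u)$ be the largest number of $\mathrm{reset}_k$ events on a path from $u$ that has no smaller event. This number is finite, because such a path cannot repeat a $\mathrm{reset}_k$ edge. Let $a_k$ be the variable of $\bar\alpha$ named by the $k$-th entry of the record, chosen arbitrarily if there is none. Consider the tuple

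$$\big(m_1(u),a_1,\ m_2(u),a_2,\ \dots,\ m_n(u),a_n,\ m_{n+1}(u)\big).$$

Take an edge whose event has index $k$. For $j<k$, the value $a_j$ is unchanged, and for $j\le k$, the number $m_j$ does not increase. A reset strictly lowers $m_k$, and a drop strictly lowers $a_k$. Thus $\mathrm{arr}_\ell(\bar\alpha,\bar\beta)$ implies, by the order axioms, that the tuple decreases lexicographically.

Induction over these tuples is derivable, by nesting (WF) for the ordinal coordinates with finite case distinctions for the numerals. Together with (3), it gives $\forall\bar\alpha\,\neg\Phi_t(\bar\alpha)$ for every position $(i,t,\rho)$ in the region.

The region contains all initial positions. Every state provably has some type and some ghost values, so $H\to\Box\varphi$ is derivable. Now apply (GV). ∎

### 7.2 Completeness and Decidability under Combination

**Theorem 7.3 (Relative Completeness).** Let $T_0,T_1$ be program theories over disjoint signatures, and let $\mathcal L$ be DL or $\mu$. For $\gamma,\varphi\in\mathcal L$, the following are equivalent:

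1. $\gamma\models_{T_0\oplus T_1}\varphi$;
2. Refuter wins the combination game;
3. $\Box\gamma\to\Box\varphi$ is derivable in the calculus for $\mathcal L$.

*Proof.* Lemma 6.6 and determinacy give 1 ⇒ 2. Lemma 7.2 gives 2 ⇒ 3, and Theorem 5.2 gives 3 ⇒ 1. ∎

**Theorem 7.4 (Decidability).** $\mathcal L$-consequence in $T_0\oplus T_1$ is Turing equivalent to the join of $\mathcal L$-consequence in $T_0$ and in $T_1$. In particular, it is decidable if and only if both of these are. The reduction to the components takes exponential time for $\mu$ and doubly exponential time for DL.

*Proof.* The game has exponentially many positions and letters, and polynomially many events. Existence of a cell is monotone in $Z$. So Builder can force the next position into a set $W$ exactly when a cell exists for the set of all letters leading into $W$. This takes one oracle query per position.

The standard nested fixpoint computation of the winning region [5] therefore uses exponentially many queries. For $\mu$, each has exponential size. For DL, the conjunction over jump tables makes it at most doubly exponential.

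Conversely, take a $T_i$-countermodel and any $T_{1-i}$-structure. For a sufficiently large infinite $\kappa$, the sums of $\kappa$ copies of each have the same cardinality. Any bijection between them gives a combined countermodel. So $T_0\oplus T_1$ is conservative over $T_i$. ∎

Since $T_0\oplus T_1$ is again a program theory, decidability transfers to any finite number of components. The theorem also has a purely modal form.

**Corollary 7.5 (Fusions).** Let $C_0,C_1$ be nonempty classes of Kripke frames over finite disjoint signatures, closed under isomorphism, disjoint unions and generated subframes. If validity in propositional dynamic logic (PDL) is decidable over both, then it is decidable over their fusion, with arbitrary mixed programs. The same holds for the μ-calculus.

*Proof.* Let $a_1,\dots,a_k$ be the programs of $C_i$. Then $\gamma\models_{C_i}\varphi$ holds exactly when $[(a_1\cup\dots\cup a_k)^*]\gamma\to\varphi$ is valid over $C_i$. Apply Theorem 7.4. ∎

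## 8 Case Study

We return to Section 2. By Theorem 7.3, our calculus derives *TwoEnds*. The usual rules do not.

**Proposition 8.1 (Incompleteness without Ghosts).** *TwoEnds* is not derivable by modus ponens and necessitation from the validities of PDL and the substitution instances of PDL formulas valid in $T_a$ or $T_b$.

*Proof.* Let $M_N$ have three central states that form one $a$-class. From each starts an arm of $2N$ edges, labelled $b,a,\dots,b,a$, where every edge is a two-element class. The last state of each arm is an end. Make $p_j$ true only at the end of arm $j$. Then *TwoEnds* is false in $M_N$.

For $k\ge1$, let $F_k$ be the set of states at distance at least $k$ from all ends. It is connected, and its states have both self-loops. We claim that every formula is constant on some $F_k$, with $k$ independent of $N$.

The only nontrivial induction step is $\langle\pi\rangle\chi$. Let $k$ work for $\chi$ and all tests in $\pi$, and let $\pi$ have an automaton with $s$ states. Take $x,y\in F_{k+2s}$ and a successful run from $x$. If the run stays in $F_k$, replay it at $y$ using self-loops.

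Otherwise, consider the first times at which its distance to the ends is $k+2s,k+2s-2,\dots,k$. Let $z$ be the state at the last of these times. At two of them the automaton is in the same state, and between these it reads both $a$ and $b$. Repeating this cycle often enough lets it travel from $y$ to $z$ within $F_k$, with self-loops absorbing unneeded steps. The run then finishes as before. This proves the claim.

A derivation uses finitely many substituted formulas. For large $N$, the three central states agree on all of them. Under the resulting valuations, the $a$-reduct is bisimilar to a $T_a$-model, and the $b$-reduct is a $T_b$-model. So every line of the derivation holds everywhere in $M_N$. ∎

**Further combinations.** Theorem 7.4 also applies to components with unrelated semantics. The probabilistic μ-calculus with polynomial inequalities is decidable [7], and it expresses global assumptions by a greatest fixpoint. Monotone operators definable in a structure with a decidable monadic second-order theory also give a decidable program theory. Examples are *until* and *since* on $(\mathbb Q,<)$ [13]. Every finite combination of these theories is decidable, with arbitrary fixpoints across all components.

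**Limitations.** The component oracles must handle their own fixpoints and propositional variables. By conservativity, this is necessary. Closure under sums cannot be replaced by stable infiniteness, even on one side.

**Proposition 8.2 (Necessity of Sums).** Let $C$ consist of the isomorphic copies of $(\mathbb N,\mathit{succ},\mathit{pred})$. Let $T$ be the program theory of one involution $m$. Both have decidable $\mu$-consequence, but the class of structures with reducts in $C$ and $T$ does not.

*Proof.* Decidability for $C$ follows from [13]. Every $T$-structure is a sum of structures with at most two states, so $T$ is decidable too.

Let $(u_j,w_j)_j$ be an instance of Post's correspondence problem. Label states by $\#$ or by a letter tagged $A$ or $B$. Let $\gamma$ express three conditions:

1. Read from state 0, the labels form a word in $(\bigcup_ju_j^Aw_j^B)^+\#^\omega$.
2. The involution exchanges $A$-states and $B$-states and preserves their letters.
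3. $\mu X.[\pi]X$ holds, where $\pi=\ ?A;\mathit{pred}^+;?A;m;\mathit{pred}^+;?B;m$.

If $m$ preserves the order from $A$-states to $B$-states, then $\pi$ strictly decreases the state and condition 3 holds. Otherwise there are $A$-states $x'<x$ with $m(x)<m(x')$. Then $\pi$ leads from $x$ to itself and condition 3 fails. So $\gamma$ has a model exactly when the $A$-word can equal the $B$-word, that is, when the instance has a solution. ∎

## 9 Conclusion

For the union of program theories, loops and fixpoints across languages preserve decidability. They also admit a calculus that is complete relative to the components. It suffices for the components to agree on truth values and on the order of finitely many variants.

For HDL, this separates two tasks. Choosing the facts that describe how the components interact cannot be automated in general, as two counters show. Once finitely many such facts are fixed, everything that follows from them and the component theories can be proved with queries to the components alone.
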